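# A short proof of Arano's theorems on the Drinfeld double of $SU_q(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of Arano's classification of the irreducible spherical unitary representations of the Drinfeld double of $SU_q(3)$, and of property (T) for the double of $SU_q(N)$ for all $N\ge3$. One Cauchy–Schwarz inequality excludes every non-unitary parameter for $SU_q(3)$. A second gives property (T), with the optimal spectral gap. The unitary representations are obtained from an eigenvector of a Fredholm operator and a trace identity.

## 1. Introduction

Fix $0<q<1$, and put $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\delta=[2]$. Let $V$ be the defining representation of $SU_q(N)$. An irreducible spherical unitary representation of the double is determined by a character $f$ of the representation ring, namely the eigenvalues of the quantum characters on the spherical vector (Proposition 2).

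For $N=3$, let $\mathfrak h^*=\{\nu\in\mathbb C^3:\sum\nu_i=0\}$, with root lattice $Q$ and weight lattice $P$, and let $X=\mathfrak h^*/2\pi i\log(q)^{-1}Q$. The map
$$\nu\mapsto\lambda=(q^{\nu_1},q^{\nu_2},q^{\nu_3})$$
identifies $X$ with the diagonal torus of $SL_3(\mathbb C)$. Translation by $2\pi i\log(q)^{-1}P$ becomes multiplication by cube roots of unity. Let $f_\nu$ be evaluation of classical characters at $\lambda$. The representation ring is $\mathbb C[V,\bar V]$, and
$$f_\nu(V)=\sum\lambda_i,\qquad f_\nu(\bar V)=\sum\lambda_i^{-1}.$$
Thus $\nu\mapsto f_\nu$ is a bijection from $X/S_3$ onto its characters. This is the parametrization of [Ar1], whose Main Theorem 1 reads as follows.

**Theorem A.** *The irreducible spherical unitary representations of the Drinfeld double of $SU_q(3)$ are parametrized by those $\nu\in X/S_3$ for which, up to permutation, one of the following holds:*

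1. *$|\lambda_1|=|\lambda_2|=|\lambda_3|=1$ (principal series);*
2. *$\lambda=(r\zeta,r^{-1}\zeta,\zeta^{-2})$ with $1\le r\le q^{-1}$ and $|\zeta|=1$ (complementary series);*
3. *$\lambda=\zeta\,(q^2,q^{-2},1)$ with $\zeta^3=1$ (characters).*

Main Theorem 2 of [Ar1] is the last assertion of the next theorem, for odd $N$.

**Theorem B.** *Let $N\ge3$. An irreducible spherical unitary representation of the Drinfeld double of $SU_q(N)$ is either one-dimensional with $f(V)=\zeta[N]$ and $\zeta^N=1$, or satisfies*
$$|f(V)|\le[N-1]+1<[N].$$
*The bound $[N-1]+1$ is attained. The double has property (T), that is, its trivial representation is isolated in the unitary dual.*

### Previous proofs

The case of $SU_q(2)$ is due to Pusz [Pu]; see also Voigt [Vo]. Arano's proof [Ar1] uses admissibility of irreducible unitary representations, the Joseph–Letzter separation theorem, the quantum PRV determinant, irreducibility of induced modules, and explicit intertwining operators.

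He later determined the whole unitary dual of the double of $SU_q(N)$ and proved property (T) for all simple groups of higher rank [Ar2]. That proof passes through category $\mathcal O$ and a deformation to $q=1$, and reduces the problem to the unitary dual of the classical complex group. See [VY] for a systematic account of the underlying theory.

Vaes and Valvekens [VV] gave an elementary proof of property (T) for $N=3$ by establishing a Żuk-type criterion through tube algebras. Their argument does not give the classification.

### What is new

The contribution is the proof, which has three parts.

- **Obstructions (§4).** Cauchy–Schwarz for the single product $u_{12}u_{21}$ gives the whole "only if" part of Theorem A. One further Hilbert space inequality gives the bound in Theorem B, for both parities of $N$.
- **Rank one (§5).** Positivity for $SU_q(2)$ follows from an index computation and a $2\times2$ determinant.
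- **Induction (§6).** A trace identity transfers positivity from a quantum subgroup.

The only quantum group inputs are Schur orthogonality and the textbook facts listed in §2. We use no admissibility theorem, irreducibility criterion, intertwining operator between principal series, or classical unitary dual. We do not treat the non-spherical classification or the other Lie types covered in [Ar2].

Several ideas have precedents. The reduction in §3 is known [DFY, Ar1, PV], and we include its proof. Low-degree positivity was used to prove property (T) for quantum $G_2$ by Jones [Jo], and the results in §4 parallel those of [CMS] for $\tilde A_2$-groups. The eigenvector and the circle average in §5 occur in [DFY]. There positivity is first taken from [Vo], whereas we use the eigenvector to prove positivity. Proposition 6 is a form of parabolic induction for functionals, in the spirit of the categorical positivity criteria of [PV, GJ].

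## 2. Standard facts

General references for this section are [NT, Chapters 1–2] and [KS].

Let $G$ be a compact quantum group with Hopf $*$-algebra $\mathcal O=\mathcal O(G)$, counit $\varepsilon$, antipode $S$ and Haar state $h$. Representations $U,W$ of $G$ are finite-dimensional, with matrices $u,w$ over $\mathcal O$. The tensor product $U\otimes W$ has matrix $u_{13}w_{23}$. The matrix $(u_{ij}^*)$ defines a representation $U^c$ equivalent to the conjugate $\bar U$. For a functional $\omega$ on $\mathcal O$ we write $\omega_U=(\mathrm{id}\otimes\omega)(u)$.

Let $\rho$ be the Woronowicz character. Then $\rho_{U\otimes W}=\rho_U\otimes\rho_W$, and the quantum dimension is $d_U=\operatorname{Tr}\rho_U=\operatorname{Tr}\rho_U^{-1}$. For unitary $U$ we use an orthonormal basis in which $\rho_U=\operatorname{diag}(\rho_i)$, with $\rho_i>0$. Then
$$S(u_{ij})=u_{ji}^*,\qquad S^2(u_{ij})=\rho_i\rho_j^{-1}u_{ij}.$$
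Coefficients of inequivalent irreducibles are orthogonal, and for irreducible $U$,
$$h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\frac{\rho_j}{d_U},\qquad h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\frac{\rho_i^{-1}}{d_U}.\tag{1}$$
Consequently, for any unitary $U$,
$$h(y\,u_{ij}^*)=\rho_i\rho_j\,h(u_{ij}^*\,y)\qquad(y\in\mathcal O).\tag{2}$$

Let $R(G)$ be the complexified representation ring. For a character $f$ of $R(G)$, define a unital functional $\varphi^f$ on $\mathcal O$ by
$$\varphi^f_U=\frac{f(U)}{d_U}\,1\qquad(U\text{ irreducible}).$$
Thus $\operatorname{Tr}(\rho_W\varphi^f_W)=f(W)$ for every $W$. We call $f$ **positive** if $\varphi^f$ is a state. In that case $\varphi^f$ is Hermitian, so $f(\bar U)=\overline{f(U)}$.

**Lemma 1.**

(a) *For $B\in\operatorname{End}(W)$, the average $B^\natural=(\mathrm{id}\otimes h)(w(B\otimes1)w^{-1})$ is an intertwiner, and*
$$\operatorname{Tr}(\rho_W\varphi^f_WB^\natural)=\operatorname{Tr}(\rho_W\varphi^f_WB).$$

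(b) *Let $U$ be unitary and $T\in\operatorname{End}_G(U\otimes W)$. Then $T'=(\operatorname{Tr}\otimes\mathrm{id})((\rho_U^{-1}\otimes1)T)$ is an intertwiner, and*
$$\operatorname{Tr}\big((\rho_U^{-1}\otimes\rho_W)T\big)=\operatorname{Tr}(\rho_{U\otimes W}T).$$

*Proof.* (a) The first claim follows from invariance of $h$. For the second, decompose $W$ into irreducibles. Only diagonal blocks contribute, and for irreducible $W$, (1) gives $B^\natural=d_W^{-1}\operatorname{Tr}(\rho_WB)1$.

(b) Taking diagonal blocks, we may assume that $U$ is irreducible. By (1),
$$(\mathrm{id}\otimes\mathrm{id}\otimes h)(u_{13}^*T_{12}u_{13})=d_U^{-1}\,1\otimes T'.\tag{3}$$
Since $u_{13}^*T_{12}u_{13}=w_{23}T_{12}w_{23}^{-1}$, part (a) shows that $T'$ is an intertwiner. The operators $\rho$ and $\rho^{-1}$ have the same trace against any intertwiner. Hence
$$\operatorname{Tr}(\rho_WT')=\operatorname{Tr}(\rho_W^{-1}T')=\operatorname{Tr}(\rho_{U\otimes W}^{-1}T)=\operatorname{Tr}(\rho_{U\otimes W}T).\qquad\square$$

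For $G=SU_q(N)$, the coefficients of $V$ generate $\mathcal O$ as an algebra, and each diagonal matrix in $SU(N)$ defines a $*$-character of $\mathcal O$. The fusion rules are those of $SU(N)$, and $d_U$ is the classical character at $\operatorname{diag}(q^{1-N},q^{3-N},\dots,q^{N-1})$. We have decompositions into irreducibles
$$V\otimes\bar V\cong\bar V\otimes V\cong1\oplus\mathrm{Ad},\qquad V\otimes V=\Lambda\oplus\mathrm{Sym},$$
where $\Lambda$ is spanned by the vectors $e_i\otimes e_j-q\,e_j\otimes e_i$ with $i<j$. Writing $d=d_V=[N]$,
$$d_{\mathrm{Ad}}=d^2-1=[N-1][N+1],\qquad d_\Lambda=\frac{d\,[N-1]}\delta,\qquad d_{\mathrm{Sym}}=\frac{d\,[N+1]}\delta.$$

## 3. Reduction to positive characters

Let $G=SU_q(N)$. Let $c_c(\hat G)=\bigoplus_{U\text{ irred.}}\operatorname{End}(U)\subset\mathcal O^*$ be the dual convolution $*$-algebra. In it, $h$ is a projection and $\omega h=\omega(1)h$.

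The convolution $*$-algebra $D$ of the Drinfeld double is $\mathcal O\otimes c_c(\hat G)$ as a vector space. Its elementary tensors are written $x\omega$, and the commutation rule is
$$\omega\,x=x_{(2)}\;\omega\big(x_{(3)}\,\cdot\,S^{-1}(x_{(1)})\big).$$
A unitary representation of the double is a nondegenerate $*$-representation of $D$ on a Hilbert space $H$. Both $\mathcal O$ and $c_c(\hat G)$ then act on $H$. The representation is *spherical* if $hH\neq0$. The trivial representation is $x\omega\mapsto\varepsilon(x)\omega(1)$.

The quantum characters $\chi_U=\sum_i\rho_iu_{ii}$ identify $R(G)$ with a subalgebra of $\mathcal O$.

**Proposition 2.** *Every character $f$ of $R(G)$ satisfies*
$$\varphi^f(x\chi_U)=\varphi^f(x)f(U)\qquad(x\in\mathcal O).\tag{4}$$
*Equivalence classes of irreducible spherical unitary representations correspond bijectively to positive characters $f$. In the representation corresponding to $f$, the space $hH$ is spanned by a unit vector $\xi$, the space $\mathcal O\xi$ is dense, and*
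$$\chi_U\xi=f(U)\xi,\qquad\langle x\xi,\xi\rangle=\varphi^f(x).$$

*Proof.* The commutation rule gives $hxh=E(x)h$, where
$$E(x)=h\big(x_{(3)}S^{-1}(x_{(1)})\big)\,x_{(2)}.$$
For irreducible $U$, formula (1) and $S^{-1}(u_{ik})=\rho_k\rho_i^{-1}u_{ki}^*$ give $E(u_{ij})=\delta_{ij}\chi_U/d_U$. So $E$ is a projection onto $R(G)$, and $\varphi^f=f\circ E$. Since $\chi_Uh=h\chi_Uh$, we have $E(x\chi_U)=E(x)\chi_U$, which proves (4). We also obtain $Dh=\mathcal Oh$ and an algebra isomorphism $hDh=R(G)h\cong R(G)$.

In an irreducible spherical representation, the commutative $*$-algebra $hDh$ acts irreducibly on $hH$. Hence $hH=\mathbb C\xi$, and $R(G)$ acts on $\xi$ by a character $f$. Moreover
$$\langle x\omega\,\xi,\xi\rangle=\omega(1)\langle hxh\,\xi,\xi\rangle=\omega(1)\varphi^f(x).$$
So $f$ is positive. It determines the representation because $\xi$ is cyclic.

Conversely, let $f$ be positive, and view it as a character of $hDh$. The $D$-invariant form $\langle\eta,\eta'\rangle=f(\eta'^*\eta)$ on $Dh$ is positive semidefinite, since $\langle xh,xh\rangle=\varphi^f(x^*x)$. The action of $D$ is bounded, because $\mathcal O$ is spanned by entries of unitary matrices and $c_c(\hat G)$ by partial isometries. In the separated completion, the class $\xi$ of $h$ is cyclic, and $h$ acts as the projection onto $\mathbb C\xi$. Any operator in the commutant therefore acts on $\xi$, and hence everywhere, as a scalar. $\square$

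## 4. Two inequalities

Let $f$ be a positive character for $SU_q(N)$, with $N\ge3$. Put $\varphi=\varphi^f$, and let $u$ be the matrix of $V$. Denote the scalars $\varphi_V,\varphi_{\mathrm{Ad}},\varphi_\Lambda,\varphi_{\mathrm{Sym}}$ by $a,b,\ell,\ell'$. Put
$$n=[N-1],\qquad s=1-|a|^2\ge0.$$
Multiplicativity of $f$ gives $1+(d^2-1)b=d^2|a|^2$ and $d_\Lambda\ell+d_{\mathrm{Sym}}\ell'=d^2a^2$. Equivalently,
$$1-b=\frac{d^2s}{d^2-1},\qquad\ell-\ell'=\frac{d^2(\ell-a^2)}{d_{\mathrm{Sym}}}.\tag{5}$$
The products $u_{ij}^*u_{kl}$ and $u_{ij}u_{kl}^*$ are coefficients of $1\oplus\mathrm{Ad}$. On their span, therefore,
$$\varphi=b\,\varepsilon+(1-b)\,h.\tag{6}$$
Let $\Pi$ be the orthogonal projection of $V\otimes V$ onto $\Lambda$.

**Lemma 3.** $\;|\ell-a^2|\le s/n$.

*Proof.* We have $\varphi_{V\otimes V}=\ell'+(\ell-\ell')\Pi$, and the $(12,21)$ entry of $\Pi$ is $-q/(1+q^2)=-1/\delta$. So $\varphi(u_{12}u_{21})=-(\ell-\ell')/\delta$. By Cauchy–Schwarz, (6) and (1),
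$$\frac{|\ell-\ell'|^2}{\delta^2}\le\varphi(u_{12}u_{12}^*)\,\varphi(u_{21}^*u_{21})=\frac{(1-b)\rho_2}{d}\cdot\frac{(1-b)\rho_2^{-1}}{d}.$$
By (5), this says
$$|\ell-a^2|\le\frac{\delta\,d_{\mathrm{Sym}}}{d(d^2-1)}\,s=\frac sn.\qquad\square$$

### Proof of necessity in Theorem A

Let $N=3$, let $f=f_\nu$ be positive, and put $z=f(V)$. Since $f(\bar V)=\bar z$, the triples $(\lambda_i)$ and $(1/\bar\lambda_i)$ have the same elementary symmetric functions. So either we are in case 1, or, up to order,
$$\lambda=(r\zeta,r^{-1}\zeta,\zeta^{-2}),\qquad r>1,\quad|\zeta|=1.$$
Assume the latter. Here $\Lambda\cong\bar V$, $n=\delta$ and $\delta^2=d+1$. Lemma 3 becomes
$$\delta\,|z^2-d\bar z|\le d^2-|z|^2.$$
Squaring and dividing by $d$ gives
$$F:=d^3-d(d+3)|z|^2-|z|^4+(d+1)(z^3+\bar z^3)\ge0.$$
Put $t=r+r^{-1}$ and $k=\zeta^3+\zeta^{-3}$. Then $z=t\zeta+\zeta^{-2}$, so
$$|z|^2=t^2+tk+1,\qquad z^3+\bar z^3=(t^3+3t)k+6t^2+k^2-2.$$
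Substituting, and using $d-1=q^2+q^{-2}$, we get
$$\begin{aligned}F&=(d+1-t^2)\big(t^2+k^2-(d-1)tk+(d-1)^2-4\big)\\&=(\delta^2-t^2)\,\big|q^2+q^{-2}-r\zeta^3-r^{-1}\zeta^{-3}\big|^2.\end{aligned}$$
Hence either $t\le\delta$, which is case 2, or $r\zeta^3=q^{\pm2}$. The second alternative forces $r=q^{-2}$ and $\zeta^3=1$, which is case 3. $\square$

We return to general $N\ge3$. Since $\delta n=[N]+[N-2]$, we can put
$$\kappa=\frac{[N-2]}{\delta n}=1-\frac d{\delta n}.$$

**Lemma 4.** $\;2|a|^2\le(1+|\ell|)(|a|^2+\kappa s)$.

*Proof.* Take $H$ and $\xi$ from Proposition 2, and a unit vector $v\in\Lambda$. Consider the following unit vectors in $V\otimes V\otimes H$:
$$\xi_0=v\otimes\xi,\qquad\xi_1=u_{13}\xi_0,\qquad\xi_2=u_{13}u_{23}\xi_0.$$
They satisfy $\langle\xi_1,\xi_0\rangle=\langle\xi_2,\xi_1\rangle=a$ and $\langle\xi_2,\xi_0\rangle=\ell$.

The projection $\Pi$ commutes with $u_{13}u_{23}$, so it fixes both $\xi_0$ and $\xi_2$. The Gram matrix of these two vectors has norm $1+|\ell|$. Therefore
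$$2|a|^2=|\langle\Pi\xi_1,\xi_0\rangle|^2+|\langle\Pi\xi_1,\xi_2\rangle|^2\le(1+|\ell|)\,\|\Pi\xi_1\|^2.$$
By Lemma 1(b), the partial trace $\Pi'$ is the scalar $d_\Lambda/d$. Now (6), (3) and (5) give
$$\|\Pi\xi_1\|^2=\langle u_{13}^*\Pi u_{13}\xi_0,\xi_0\rangle=b+(1-b)\frac{d_\Lambda}{d^2}=1-\frac{d_{\mathrm{Sym}}}{d^2-1}\,s=|a|^2+\kappa s.\qquad\square$$

### Proof of Theorem B

If $s=0$, unitarity of $u$ forces $u_{ij}\xi=a\delta_{ij}\xi$. Then $H=\mathbb C\xi$, and the quantum determinant relation gives $a^N=1$. The value $a=1$ is the trivial representation.

Suppose $s>0$, and put $m=1-1/n>0$. Lemma 3 gives $1+|\ell|\le2-ms$. By Lemma 4,
$$2|a|^2\le(2-ms)(|a|^2+\kappa s),\qquad\text{that is,}\qquad m(|a|^2+\kappa s)\le2\kappa.$$
Substitute $s=1-|a|^2$ and use $[N-2][N]=n^2-1$:
$$|a|^2\le\frac\kappa{1-\kappa}\Big(\frac2m-1\Big)=\frac{[N-2]}{d}\cdot\frac{n+1}{n-1}=\frac{(n+1)^2}{d^2}.$$
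So $|f(V)|\le n+1$. This is less than $d$, because
$$d-n=\frac{q^{N-1/2}+q^{1/2-N}}{q^{1/2}+q^{-1/2}}>1.$$

Let $y=h+d^{-1}\chi_Vh\in D$. For irreducible $\pi$, the norm $\|\pi(y)\|$ is $|1+a|$ if $\pi$ is spherical, and $0$ otherwise. It equals $2$ at the trivial representation. At every other one it is at most
$$\max\Big\{1+\frac{n+1}d,\ 2\cos\frac\pi N\Big\}<2.$$
The function $\pi\mapsto\|\pi(y)\|$ is lower semicontinuous on the spectrum of any C\*-algebra containing $y$ [Di, 3.3.2]. Applying this to $C^*(D)$ shows that the trivial representation is isolated.

Sharpness of the bound is shown at the end of §6. $\square$

## 5. Positivity in rank one

**Proposition 5.** *For $t\in[-\delta,\delta]$, the character $g_t$ of $R(SU_q(2))=\mathbb C[V]$ with $g_t(V)=t$ is positive.*

*Proof.* By continuity we may assume $|t|<\delta$. In the usual generators,
$$u=\begin{pmatrix}\alpha&-q\gamma^*\\\gamma&\alpha^*\end{pmatrix},\qquad\chi:=\chi_V=q^{-1}\alpha+q\alpha^*,\qquad\alpha\alpha^*=q^2\alpha^*\alpha+1-q^2.$$
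Put $\varphi=\varphi^{g_t}$. It is Hermitian, since each irreducible $U$ is self-conjugate and $g_t(U)$ is real. By (4),
$$\varphi(1)=1,\qquad\varphi(x\chi)=t\varphi(x)=\varphi(\chi^*x).\tag{7}$$

*Step 1: some state satisfies (7).* Take the standard $*$-representation on $\ell^2(\mathbb Z_{\ge0})$,
$$\pi(\alpha)e_j=\sqrt{1-q^{2j}}\,e_{j-1},\qquad\pi(\gamma)e_j=q^je_j.$$
Let $Z$ be the shift $e_j\mapsto e_{j+1}$. Write $t=r+r^{-1}$, with $r\in\mathbb C$ and $q<|r|<q^{-1}$. Modulo compact operators, $\pi(\chi)-t$ equals
$$q^{-1}Z^*-t+qZ=q^{-1}Z^*(1-qrZ)(1-qr^{-1}Z).$$
The last two factors are invertible, and $Z^*$ has Fredholm index $1$. So $\pi(\chi)-t$ has index $1$ and annihilates a unit vector $\eta$. The state $\psi(x)=\langle\pi(x)\eta,\eta\rangle$ satisfies (7).

*Step 2: (7) determines a functional on the unital $*$-algebra $\mathcal B$ generated by $\alpha$.* This algebra is spanned by the monomials $x_{i,j}=\alpha^{*i}\alpha^j$. Modulo monomials of degree at most $i+j$,
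$$\begin{aligned}x_{i,j}\,\chi&\equiv q^{-1}x_{i,j+1}+q^{2j+1}x_{i+1,j},\\\chi^*x_{i,j}&\equiv q^{2i+1}x_{i,j+1}+q^{-1}x_{i+1,j}.\end{aligned}$$
The determinant $q^{-2}-q^{2i+2j+2}$ is nonzero. So (7) determines the values in degree $i+j+1$ from those in lower degrees. Hence $\varphi=\psi$ on $\mathcal B$.

*Step 3: averaging.* For $\zeta\in\mathbb T$, let $\theta_\zeta$ be the $*$-automorphism $\alpha\mapsto\alpha$, $\gamma\mapsto\zeta\gamma$. It is conjugation by a point of the diagonal torus. It therefore preserves $\varphi$, which is scalar on each irreducible.

The average $\int_{\mathbb T}\theta_\zeta\,d\zeta$ maps $\mathcal O$ into $\mathcal B$. Indeed, $\mathcal O$ is spanned by the spaces $\mathcal B\gamma^i\gamma^{*j}$, and $\gamma\gamma^*=\gamma^*\gamma=1-\alpha^*\alpha$. Thus $\varphi=\int_{\mathbb T}\psi\circ\theta_\zeta\,d\zeta$ is a state. $\square$

## 6. Induction of positive characters

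**Proposition 6.** *Let $G$ and $L$ be compact quantum groups, let $p:\mathcal O(G)\to\mathcal O(L)$ be a Hopf $*$-homomorphism, and let $\operatorname{Res}:R(G)\to R(L)$ be the associated restriction map. If $g$ is a positive character of $R(L)$, then $f=g\circ\operatorname{Res}$ is positive.*

We need two facts about linear maps $\Theta$ on a matrix algebra. Write $\Theta(e_{jl})=\sum\Theta_{ik,jl}\,e_{ik}$.

- The numbers $\Theta_{ik,jl}$ form a positive semidefinite matrix, with row index $(i,j)$ and column index $(k,l)$, exactly when $\Theta$ is a sum of maps $T\mapsto MTM^*$. These are the *completely positive* maps.
- Completely positive maps are closed under composition. They have nonnegative trace, since $T\mapsto MTM^*$ has trace $|\operatorname{Tr}M|^2$.

*Proof.* Put $\varphi=\varphi^f$ and $\psi=\varphi^g$, and let $\sigma$ be the Woronowicz character of $L$. Fix $x\in\mathcal O(G)$. We show that $\varphi(xx^*)$ is the trace of a completely positive map.

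Write $x=\sum K_{mr}u_{rm}$ for a unitary representation $U$ and scalars $K_{mr}$. Let $W=U\otimes U^c$, identified with $\operatorname{End}(U)$, so that
$$w_{ik,jl}=u_{ij}u_{kl}^*,\qquad\rho_W(e_{rs})=\rho_r\rho_s^{-1}e_{rs}.$$
Define $B\in\operatorname{End}(W)$ by $B_{mn,rs}=K_{mr}\overline{K_{ns}}\,\rho_s\rho_r^{-1}$, and let $\Theta=B^\natural$. By Lemma 1(a), $\Theta$ is a $G$-intertwiner, and
$$\varphi(xx^*)=\operatorname{Tr}(\rho_W\varphi_WB)=\operatorname{Tr}(\rho_W\varphi_W\Theta).\tag{8}$$

*The map $\Theta$ is completely positive.* We have
$$(w^{-1})_{rs,jl}=S(u_{rj}u_{sl}^*)=\rho_l\rho_s^{-1}u_{ls}u_{jr}^*.$$
Moving the last factor to the front by (2) gives
$$\Theta_{ik,jl}=\sum_{m,n,r,s}K_{mr}\overline{K_{ns}}\,\rho_l\rho_r^{-1}\,h(u_{im}u_{kn}^*u_{ls}u_{jr}^*)=h(y_{ij}y_{kl}^*),$$
where $y_{ij}=\rho_j\sum_{m,r}K_{mr}u_{jr}^*u_{im}$. This is a positive semidefinite matrix.

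*The trace (8) can be computed over $L$.* Decompose $W=\bigoplus_iU_i\otimes M_i$, with the $U_i$ inequivalent irreducible representations of $G$. Then $\Theta=\bigoplus_i1\otimes\Theta_i$. Since
$$\operatorname{Tr}(\rho_{U_i}\varphi_{U_i})=f(U_i)=g(\operatorname{Res}U_i)=\operatorname{Tr}(\sigma_{U_i}\psi_{U_i}),$$
we get
$$\varphi(xx^*)=\sum_if(U_i)\operatorname{Tr}\Theta_i=\operatorname{Tr}(\sigma_W\psi_W\Theta).$$
Now $\psi_W\Theta$ is an $L$-intertwiner of $U\otimes U^c$. Lemma 1(b), applied to $L$, gives
$$\varphi(xx^*)=\operatorname{Tr}\big((\sigma_U^{-1}\otimes\sigma_{U^c})\circ\psi_W\circ\Theta\big).$$

Since $\sigma_{U^c}$ is the transpose of $\sigma_U^{-1}$, the first factor is the completely positive map $T\mapsto\sigma_U^{-1}T\sigma_U^{-1}$. The second has entries $\psi(p(u_{ij})p(u_{kl})^*)$, so it is completely positive because $\psi$ is a state. The third is completely positive as shown above. Hence $\varphi(xx^*)\ge0$. $\square$

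### Proof of sufficiency in Theorem A

In cases 1 and 2 there are $\zeta\in\mathbb T$ and $t\in[-\delta,\delta]$ with
$$f_\nu(V)=t\zeta+\zeta^{-2},\qquad f_\nu(\bar V)=t\zeta^{-1}+\zeta^2.$$
In case 2, take $t=r+r^{-1}$. In case 1, choose $\zeta$ with $\zeta^{-2}=\lambda_3$, and take $t=(\lambda_1+\lambda_2)/\zeta\in[-2,2]$.

Let $L=SU_q(2)\times\mathbb T$. Let $v$ be the defining matrix of $SU_q(2)$ and $\tau$ the coordinate function on $\mathbb T$. Let $p$ be the standard block-diagonal homomorphism
$$u\longmapsto\begin{pmatrix}\tau v&0\\0&\tau^{-2}\end{pmatrix}.$$
Define a character of $R(L)$ by $g(U\otimes\tau^j)=g_t(U)\zeta^j$. Then $\varphi^g=\varphi^{g_t}\otimes\mathrm{ev}_\zeta$, which is a state by Proposition 5. By Proposition 6, $g\circ\operatorname{Res}$ is positive. It agrees with $f_\nu$ on $V$ and $\bar V$, so it equals $f_\nu$.

In case 3, $f_\nu(U)=\zeta^jd_U$ for every irreducible $U\subset V^{\otimes j}$. So $\varphi^{f_\nu}$ is the $*$-character $u\mapsto\zeta1$, which is a state. Together with Proposition 2 and §4, this proves Theorem A. $\square$

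### Sharpness in Theorem B

Apply Proposition 6 to $L=SU_q(N-1)$, embedded as the upper left block, with $g(U)=d_U$. Then $\varphi^g$ is the counit of $L$, which is a state. The resulting positive character satisfies $f(V)=[N-1]+1$. $\square$
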